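# How much depth does cheap multiplication need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Tegmark and Rolnick showed that multiplying $n$ numbers takes $2^n$ neurons in one hidden layer, while about $4n$ suffice with $\log n$ layers. We prove a no-flattening theorem for every number $D\ge2$ of hidden layers. For fixed $D$, if the first $D-1$ layers hold $O(n)$ neurons, then the last must hold $2^{\Omega(n)}$. However the neurons are distributed, their total number is $\Omega((n/\log n)^{1+1/a_D})$, where $a_2,a_3,a_4,\ldots=1,4,15,\ldots$. For two hidden layers this is $\Omega(n^2/\log^2n)$, which is optimal up to the logarithms. The depth needed for linear size lies between $(1-o(1))\log\log n/\log\log\log n$ and $2\lceil\log\log n\rceil$. The lower bounds hold for all smooth activations under Taylor approximation. They also hold for logistic, tanh, softplus and SiLU networks under uniform approximation, with no bound on the weights.

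## I. Introduction

Deep networks often represent with few neurons what shallow networks can represent only with many. To understand this advantage, one would like to know how the cost of a basic operation falls as layers are added. Multiplication is a natural test, since it is the step from linear functions to polynomials, and smooth neurons can perform it with a neuron count that does not depend on the accuracy.

### A. Do a few more layers make multiplication cheap?

Lin, Tegmark and Rolnick [1] treated the two extremes. For a generic smooth activation, a single hidden layer without biases needs exactly $2^n$ neurons to reproduce $x_1\cdots x_n$ in its Taylor expansion. A binary tree of depth $\log n$ needs about $4n$. Their lower bound says nothing once a second hidden layer is present, which leaves the following question:

*Can some fixed number of hidden layers multiply $n$ numbers with $O(n)$ neurons?*

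We show that the answer is no. We also find the cost at two hidden layers up to a factor $\log^2n$, and the depth needed for linear size up to a factor $O(\log\log\log n)$.

Section II defines the model and records what few layers can achieve. Section III reviews earlier lower bounds and states our theorem, and Section IV lists what remains open. The proofs are in Appendices A and B. Throughout, $\log$ has base 2 and $\ln$ is the natural logarithm.

## II. Expressibility and efficiency of networks with few layers

### A. What does it mean for a network to multiply?

A network has inputs $x_1,\dots,x_n$ and hidden layers $1,\dots,D$. Neuron $j$ outputs $\sigma_j(u_j)$, where $u_j$ is an affine function of the inputs and of the neurons in earlier layers. The output $F$ is an affine function of the inputs and of all neurons. Thus biases and skip connections are allowed, and so are empty layers. We write $N$ for the number of neurons, $m$ for the number in layer $D$, and $M=N-m$.

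We say that the network *multiplies* if either of the following holds.

- **(T) Taylor approximation.** The $\sigma_j$ are arbitrary smooth functions, and for some choice of weights $F(x)=x_1\cdots x_n+O(|x|^{n+1})$ as $x\to0$.
- **(U) Uniform approximation.** Each $\sigma_j$ is the logistic function $\varphi(u)=1/(1+e^{-u})$, $\tanh u$, the softplus $\ln(1+e^u)$, or the SiLU $u\varphi(u)$. There is a box $B$ with nonempty interior such that, for every $\epsilon>0$, some choice of weights gives $\sup_B|F-x_1\cdots x_n|<\epsilon$.

The first notion is that of [1], and the second follows [2]. A Taylor approximation gives a uniform one on any box, by passing to $\lambda^{-n}F(\lambda x)$ with $\lambda\to0$. The converse is not automatic, because the weights in (U) may diverge as $\epsilon\to0$.

Some restriction on the activation is unavoidable in (U). A smooth function can agree with $\ln$ on one interval and with a translate of $\exp$ on another. Then $n+1$ neurons in two layers compute the product exactly on $[1,2]^n$.

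### B. Efficient multiplication

The following upper bounds are the yardstick for our theorem.

**Proposition.** *Let $\sigma$ be smooth, with a point at which $\sigma$ and all its derivatives are nonzero. For $n\ge4$, the product has Taylor approximations with activation $\sigma$, without skip connections, using*

1. *$2q$ hidden layers and at most $72q\,n^{1+1/(2^q-1)}$ neurons, for any $q\ge1$;*
2. *at most $2\lceil\log\log n\rceil$ hidden layers and at most $288n$ neurons.*

Every non-polynomial real-analytic $\sigma$ qualifies, since its derivatives have only countably many zeros. This includes the four activations in (U).

The construction is assembled from known ideas. These are Ben-Or's interpolation of $\prod_i(1+\tau x_i)$ and the passage through power sums [3, 4], together with a tree of rapidly growing fan-in like the one used for the maximum in [5]. The contribution of this paper is the lower bound.

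## III. Why deep?

### A. Earlier no-flattening theorems

Rolnick and Tegmark [2] extended the one-layer bound of [1] to general monomials. For $D$ hidden layers they gave an upper bound $O(n^{(D-1)/D}2^{n^{1/D}})$ and conjectured that the cost is $2^{\Theta(n^{1/D})}$. The Proposition shows that the cost is in fact polynomial for $D\ge2$, so the question is which polynomial. We know of no earlier superlinear lower bound for the product with two or more hidden layers, in either sense (T) or (U).

For ReLU networks computing the maximum, there is a quadratic lower bound at two hidden layers [5], and there are superlinear bounds at every fixed depth [6]. Those arguments use piecewise linearity. At a fixed accuracy, two ReLU layers approximate the product on $[0,1]^n$ with $O(n^{3/2})$ neurons [7]. Our bounds concern neuron counts that work for every accuracy.

The closest techniques come from algebraic complexity. Kayal [8] introduced shifted partial derivatives to show that $x_1\cdots x_n$ needs $2^{\Omega(n/d)}$ terms as a sum of powers of polynomials of degree $d$. Forbes [9] used them to show that the lowest monomial of a short sum of this kind involves few variables. Engels, Rao and Sreenivasaiah [10] proved exponential bounds for two layers of powers under restrictions on fan-in, degree or homogeneity. These results do not cover general neurons, whose Taylor series contain all degrees.

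### B. A no-flattening theorem for every depth

Define
$$a_1=0,\qquad a_{D+1}=D(a_D+1).$$
Then $a_2,a_3,a_4,a_5=1,4,15,64$, and $(D-1)!\le a_D<e\,(D-1)!$ for $D\ge2$.

**Theorem.** *There is an absolute constant $C$ with the following property. Suppose that a network with $D\ge2$ hidden layers multiplies $n$ numbers in sense (T) or (U). If its first $D-1$ layers contain at most $\rho n$ neurons, where $\rho\ge2$, then the width $m$ of its last hidden layer satisfies*
$$\log(2m+2)\ \ge\ \frac{n}{(C\rho\log\rho)^{a_D}}.\tag{1}$$

For fixed $D$ and $\rho$, this gives $m=2^{\Omega(n)}$. The exponential cost found in [1] therefore survives the insertion of any fixed number of layers of linear width.

**Corollary.** *For fixed $D\ge2$, multiplication requires*
$$N=\Omega\!\left((n/\log n)^{1+1/a_D}\right)$$
*neurons. If $N\le n(\log n)^{O(1)}$, then*
$$D\ge(1-o(1))\frac{\log\log n}{\log\log\log n}.$$

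To derive this, we may assume $N\le n^3$, and we take $\rho=\max(2,N/n)$. Both $\log\rho$ and $\log(2m+2)$ are then $O(\log n)$. Inequality (1) gives $\rho=\Omega((n/\log n)^{1/a_D}/\log n)$. For large $n$ this exceeds 2, so $\rho=N/n$ and the first claim follows. If instead $\rho\le(\log n)^{O(1)}$, then (1) gives $a_D=\Omega(\log n/\log\log n)$. Since $a_D\le eD^D$, the second claim follows.

| Hidden layers | Neurons necessary | Neurons sufficient |
|---|---|---|
| 2 | $n^2/\log^2n$ | $n^2$ |
| 3 | $(n/\log n)^{5/4}$ | $n^2$ |
| 4 | $(n/\log n)^{16/15}$ | $n^{4/3}$ |
| fixed $D\ge2$ | $(n/\log n)^{1+1/a_D}$ | $n^{1+1/(2^{\lfloor D/2\rfloor}-1)}$ |

*Table I. The cost of multiplication, up to constant factors.*

### C. Where the obstruction comes from

Let $A$ be the algebra generated by the derivatives $\sigma_j^{(r)}(u_j)$ of the neurons below the last hidden layer. By the chain rule, all $k$th derivatives of $F$ are combinations of only $mk+1$ functions, with coefficients in $A$. The $k$th derivatives of the product, on the other hand, are obtained by deleting $k$ variables in all possible ways.

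Kayal compares two such families after multiplying them by all polynomials of bounded degree. We multiply instead by a subspace $W\subset A$, built from the network itself and chosen to grow slowly. Deleting variables then produces many independent functions, provided that the lowest monomials of elements of $W$ omit many variables. That proviso is a lower bound of the same kind for the layers below, so we can prove it by induction on depth.

For (U), we let the diverging weights become infinite numbers and expand the network in the resulting infinite and infinitesimal scales. The coefficients of this expansion are analytic on all of $\mathbb R^n$, so the same count applies to them at the origin.

## IV. Conclusions

No fixed depth makes multiplication linear in cost. Two hidden layers need $n^{2-o(1)}$ neurons, and the depth needed for linear size is $(\log\log n)^{1-o(1)}$. Both statements are sharp in the exponent. The proof uses only the lowest monomial of the target, so the lower bounds also hold for every polynomial whose lowest monomial in graded lexicographic order contains $n$ distinct variables.

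For $D\ge3$ the exponents in Table I do not match. Replacing the factorial growth of $a_D$ by exponential growth would show that linear size needs depth $\Theta(\log\log n)$. We have not optimized $C$. Our treatment of (U) does not say how small the error must be before the bound applies, and it does not cover activations such as GELU, which are covered only in sense (T).

## Appendix A: The no-flattening theorem for every depth

### 1. Proof that the neuron counts in the Proposition are sufficient

Let $b$ be a point at which $\sigma$ and all its derivatives are nonzero. The Vandermonde matrix on $0,1,\dots,p$ is invertible. Hence linear combinations of the $p+1$ neurons $\sigma(b+\nu v)$, $0\le\nu\le p$, reproduce any Taylor expansion in $v$ up to an error $O(v^{p+1})$.

We first build a two-layer gate with $r$ inputs $v_1,\dots,v_r$, taking $p=2r$. The first layer has $2r+1$ neurons per input. Linear combinations of them give, for all $\tau=0,\dots,r$,
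$$Q_\tau=\sum_i\ln(1+\tau v_i)+O(|v|^{2r+1}).$$
The second layer has $2r+1$ neurons per value of $\tau$, and gives
$$e^{Q_\tau}+O(Q_\tau^{2r+1})=\prod_i(1+\tau v_i)+O(|v|^{2r+1}).$$
Interpolating the coefficient of $\tau^r$ yields $v_1\cdots v_r+O(|v|^{2r+1})$. The gate uses $(2r+1)^2\le9r^2$ neurons.

Suppose that each $v_i$ is a monomial in $x$ plus terms of higher degree, and that the degrees of these monomials lie between $d$ and $2d$. The error of the gate then has order at least $(2r+1)d$, which exceeds the sum of the degrees. So the gate outputs the product of the monomials plus terms of higher degree.

Let $H=\lfloor\log n\rfloor$. Repeated halving gives nested partitions of the variables into $2^h$ groups, for $0\le h\le H$. Within each partition, the group sizes differ by at most a factor of 2. Choose integers $0=p_0\le\dots\le p_q=H$. At stage $j$, use one gate per group to multiply out the partition with $2^{H-p_j}$ groups, starting from the outputs of the previous stage. The fan-in is at most $2\cdot2^{p_j-p_{j-1}}$, so
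$$N\le36\,n\sum_{j=1}^q2^{\,p_j-2p_{j-1}}.$$

For part 1, take $p_j=\lceil H(2^j-1)/(2^q-1)\rceil$. Then $p_j-2p_{j-1}\le1+H/(2^q-1)$.

For part 2, take $p_j=\min(H,\,2^j+j-1)$ and stop on reaching $H$. Then $q\le\lceil\log H\rceil$ and $p_j-2p_{j-1}\le3-j$, so the sum is at most 8. ∎

### 2. Proof that the neuron counts in the Theorem are necessary

We treat (T) and (U) together, using Hahn series. For (T) alone, the reader may take the groups $G$ and $G_0$ below to be trivial and $K=\mathbb R$.

**Leading pairs.** Let $G$ be an ordered abelian group, written multiplicatively, and let $G_0$ be a subgroup. For a ring $R$, the Hahn ring $R((G))$ consists of the series $\sum_{\mathfrak m\in G}g_{\mathfrak m}\mathfrak m$ with coefficients in $R$ and reverse well-ordered support. A series is *small* if its support lies below $1$.

We work in $\mathbb R[[x]]((G))$, over the field $K=\mathbb R((G_0))$. For $f\ne0$, let $\mathfrak m$ be the largest element of its support, and let $x^\alpha$ be the least monomial of $g_{\mathfrak m}$ in graded lexicographic order. We call

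- $(\mathfrak m,\alpha)$ the *leading pair* of $f$;
- $(\mathfrak mG_0,\alpha)$ its *class*;
- the number of nonzero entries of $\alpha$ its *spread*.

The leading pair of a product is $(\mathfrak m\mathfrak m',\alpha+\alpha')$.

**Lemma 1.** *Elements of distinct classes are linearly independent over $K$. A $K$-subspace $W$ of finite dimension $d$ contains $d$ elements of distinct classes.*

*Proof.* Multiplication by a nonzero element of $K$ preserves the class. In a combination of elements of distinct classes, the dominant leading term therefore cannot cancel.

For the second claim, take a nonzero $f\in W$ with leading pair $(\mathfrak m,\alpha)$. Keeping only the terms $\mathfrak m_0\mathfrak m x^\alpha$ with $\mathfrak m_0\in G_0$ is a $K$-linear map onto the line $K\mathfrak mx^\alpha$, and it does not kill $f$. Its kernel in $W$ has dimension $d-1$ and contains no element of the class of $f$. Induction on $d$ finishes the proof. ∎

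**Formal networks.** Consider a $K$-subalgebra $\mathcal R\subset\mathbb R[[x]]((G))$ containing the $x_i$, with $K$-linear derivations $\partial_1,\dots,\partial_n$. We require that $\partial_ix_i=1$ and $\partial_ix_{i'}=0$ for $i'\ne i$. Suppose that $\mathcal R$ contains an element $F$ and, for each neuron $j$, elements $u_j$ and $y_{j,r}$ for $r\ge0$. The element $y_{j,r}$ stands for $\sigma_j^{(r)}(u_j)$.

The *order* of a product $y_{j_1,r_1}\cdots y_{j_p,r_p}$ is $r_1+\dots+r_p$. For real $L\ge0$, let $A_\ell(L)$ be the $K$-span of the products of order at most $L$ in which every factor has $r\ge1$ and belongs to a layer $\le\ell$. The empty product is included, so $A_0(L)=A_\ell(0)=K$.

We call these data a *formal network* if the following hold.

- **(F1)** Each $u_j$ is a $K$-affine combination of the inputs and of the $y_{j',0}$ in earlier layers. The output $F$ is a $K$-affine combination of the inputs and of all the $y_{j,0}$. Moreover, $\partial_iy_{j,r}=y_{j,r+1}\partial_iu_j$.
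- **(F2)** If $f\in\mathcal R$ equals $g\in\mathbb R[[x]]$ plus a small series, then $\partial_if$ equals $\partial g/\partial x_i$ plus a small series.
- **(F3)** If $\ell\ge1$ and $f\in A_\ell(L)$ has leading pair $(\mathfrak m,\alpha)$, then some $E\in\mathcal R$ has leading pair $(\mathfrak m^{-1},0)$ and satisfies $\partial_iE\in E\,A_{\ell-1}(\ell-1)$ for all $i$.
- **(F4)** $F$ has leading pair $(1,(1,\dots,1))$.

In case (T), the Taylor series at the origin form such a network, with trivial $G$ and $E=1$. Appendix B constructs one, with the same layer widths, in case (U). It therefore suffices to prove (1) for formal networks.

Induction on the layers, using (F1), gives
$$\partial_iu_j\in A_{\ell-1}(\ell-1)\ \text{ for $j$ in layers}\le\ell,\qquad\quad\partial_iA_\ell(L)\subset A_\ell(L+\ell).\tag{A1}$$
Indeed, $\partial_iu_j$ is a constant plus a combination of terms $y_{j',1}\partial_iu_{j'}$ from earlier layers. Differentiating a factor $y_{j,r}$ then raises the order by at most $1+(\ell-1)$.

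**Lemma 2 (slow growth).** *Let $0\le\ell<D$, $0<z\le1/8$ and $w>0$. There is an $L\in[0,6Mz]$ with*
$$\dim A_\ell(L+w)\le z^{-w}\dim A_\ell(L).$$

*Proof.* At most $M$ neurons are involved. Counting products by their order gives, for every $L$,
$$\dim A_\ell(L)\le(2z)^{-L}\prod_{r\ge1}\big(1-(2z)^r\big)^{-M}\le(2z)^{-L}e^{4Mz}.$$
Here we used $-\sum_{r\ge1}\ln(1-y^r)\le y/(1-y)^2\le2y$ for $0<y\le1/4$.

Let $q$ be the least positive integer with $qw\ge6Mz$. If the claim failed for all of $L=0,w,\dots,(q-1)w$, then $\dim A_\ell(qw)>z^{-qw}$. This would give $2^{qw}<e^{4Mz}\le2^{6Mz}$, a contradiction. ∎

For a set $S$ of indices, let $\partial^S$ apply each $\partial_i$ with $i\in S$ once, in increasing order. Let $1_S$ be the indicator vector of $S$.

**Lemma 3 (counting derivatives).** *Let $0\le\ell<D$ and $0<z\le1/8$. Suppose that every nonzero element of $A_\ell(6Mz)$ has spread at most $s$. Let $h\in\mathcal R$ have leading pair $(1,\alpha)$ and spread at least $s+\Delta$. Assume that $k=\lfloor\Delta z^\ell/4\rfloor\ge1$, and let $w\ge0$ satisfy $w+\ell k>0$. If there are $h_1,\dots,h_T\in\mathcal R$ with*
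$$\partial^Sh\in\sum_{\nu=1}^Th_\nu A_\ell(w+\ell k)\qquad\text{whenever }|S|=k,$$
*then $T\ge4^kz^w$.*

*Proof.* Apply Lemma 2 with increment $w+\ell k$. Put $W=A_\ell(L)$ for the resulting $L$, and let $d=\dim W\ge1$. The products $f\,\partial^Sh$ with $f\in W$ and $|S|=k$ lie in $\sum_\nu h_\nu A_\ell(L+w+\ell k)$. Their span therefore has dimension at most $Tz^{-w-\ell k}d$.

Now choose $d$ elements $f\in W$ of distinct classes, and let $(\mathfrak m,\beta)$ be the leading pair of one of them. At least $\Delta$ indices $i$ have $\alpha_i>0$ and $\beta_i=0$. Let $S$ be any set of $k$ such indices.

By (F2), $\partial^Sh$ has leading pair $(1,\alpha-1_S)$. This is because differentiation preserves the order among the monomials that it does not kill. Hence $f\,\partial^Sh$ has class $(\mathfrak mG_0,\gamma)$, where
$$\gamma=\alpha+\beta-1_S.$$
This class determines $S=\{i:\gamma_i<\alpha_i\}$, and then it determines the class of $f$. So different choices of $(f,S)$ give different classes.

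For each $f$ there are at least $(\Delta/k)^k\ge4^kz^{-\ell k}$ choices of $S$. By Lemma 1, the span has dimension at least $4^kz^{-\ell k}d$. Comparing the two bounds proves the claim. ∎

**Choice of scales.** Put $t=\rho\log\rho$ and define
$$z_0=\tfrac18,\qquad z_j=\frac{z_{j-1}^{\,j-1}}{2^{16j^2}\,t}\quad(j\ge1),\qquad\lambda_j=\log\frac1{z_j}.$$
The $z_j$ decrease. For $j\ge1$ we have $\lambda_j=(j-1)\lambda_{j-1}+16j^2+\log t$, and therefore
$$\lambda_j=b_j+(a_j+1)\log t,\qquad b_j=(j-1)!\sum_{i=1}^j\frac{16i^2}{(i-1)!}\le218\,(j-1)!.\tag{A2}$$
The last estimate uses $\sum_{i\ge1}i^2/(i-1)!=5e$.

Since $a_j+1\le e\,(j-1)!$ and $\log t\le2\log\rho$, we get $\lambda_j\le224\,(j-1)!\log\rho$. Also,
$$96\cdot224\cdot2^j(j-1)!\le2^{15+j^2}\le2^{16j^2}.$$
Together with $M\le\rho n$, these give
$$\frac n{2^j}\,z_{j-1}^{\,j-1}\ \ge\ 96\,Mz_j\lambda_j.\tag{A3}$$

**Lemma 4 (lower layers omit variables).** *For $0\le\ell<D$, every nonzero element of $A_\ell(6Mz_\ell)$ has spread at most $(1-2^{-\ell})n$.*

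*Proof.* The case $\ell=0$ is clear. Assume the claim for $\ell$, where $\ell+1<D$. Abbreviate
$$z'=z_{\ell+1},\qquad\lambda'=\lambda_{\ell+1},\qquad L'=6Mz',\qquad\Delta=n/2^{\ell+1}.$$
Suppose that $f\in A_{\ell+1}(L')$ has spread greater than $(1-2^{-\ell})n+\Delta$. Then $f\notin K$, so $L'\ge1$. By (A3),
$$k:=\lfloor\Delta z_\ell^\ell/4\rfloor>4L'\lambda'-1\ge3L'\lambda'.\tag{A4}$$

Take $E$ from (F3) and put $h=Ef$. Then $h$ has the same spread as $f$, and the first entry of its leading pair is $1$.

Write $h$ as a sum of terms $E\mu c$. Here $c\in A_\ell(L')$, and $\mu$ is a product of factors $y_{j,r}$ from layer $\ell+1$, with all $r\ge1$ and with order at most $L'$. In particular, $\mu$ has at most $L'$ factors.

By (A1) and (F3), differentiating such a term gives a sum of terms of the same shape. The number of factors of $\mu$ is unchanged, its order rises by at most $1$, and the order of $c$ rises by at most $\ell$. Thus, for $|S|=k$,
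$$\partial^Sh\in\sum_\mu E\mu\,A_\ell(L'+\ell k),$$
where $\mu$ runs over the products with at most $L'$ factors and order at most $L'+k$.

To count these products, give each factor $y_{j,r}$ the value $z'2^{-r}$. Each product counted has value at least $z'^{\,L'}2^{-L'-k}$. The values of all products sum to at most
$$\prod_{r\ge1}(1-z'2^{-r})^{-M}\le e^{2Mz'}\le2^{L'}.$$
So the number of products counted is
$$T\le2^k(4/z')^{L'}\le2^k(z')^{-2L'}.$$

Lemma 3, with $z=z_\ell$ and $w=L'$, gives $T\ge4^kz_\ell^{L'}\ge4^k(z')^{L'}$. Hence $2^k\le(z')^{-3L'}$, that is, $k\le3L'\lambda'$. This contradicts (A4). ∎

**The last hidden layer.** Set $\ell=D-1$, $\Delta=n/2^\ell$ and $k=\lfloor\Delta z_\ell^\ell/4\rfloor$. We claim that $2^k\le m+1$.

This is trivial if $k=0$. Otherwise, (F1) and (A1) give, for $|S|=k$,
$$\partial^SF\in A_\ell(\ell k)+\sum_{j\text{ in layer }D}\ \sum_{r=1}^k y_{j,r}\,A_\ell(\ell k).$$
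By (F4) and Lemma 4, we may apply Lemma 3 with $h=F$, $z=z_\ell$, $w=0$ and $T=mk+1$. It gives $4^k\le mk+1\le(m+1)2^k$, as claimed.

Using (A2) and $a_D=\ell(a_\ell+1)$, we conclude that
$$\log(2m+2)\ge k+1>\frac{n\,z_\ell^\ell}{2^{\ell+2}}=\frac{n}{2^{\,\ell+2+\ell b_\ell}\;t^{\,a_D}}.$$
Finally, $\ell+2+\ell b_\ell\le221\,\ell!\le221\,a_D$. This proves (1) with $C=2^{221}$. ∎

## Appendix B: Uniform approximation with unbounded weights

We construct a formal network from hypothesis (U). Since $\tanh u=2\varphi(2u)-1$, we may replace tanh neurons by logistic ones. Every derivative of each remaining activation is a polynomial in $u$, $\varphi(u)$ and $\ln(1+e^u)$.

We use three standard facts about the ordered field $\mathbf{No}$ of surreal numbers [11, 12]. A convenient summary is in [13].

1. $\mathbf{No}$ is the Hahn field $\mathbb R((\mathfrak M))$ over its group $\mathfrak M$ of monomials, where supports are sets. If every element of one set of surreals is below every element of another, then some surreal lies strictly between the two sets.
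2. $\mathbf{No}$ carries an exponential that makes it an elementary extension of the real exponential field.
3. This exponential maps the *purely infinite* numbers, those whose support lies above $1$, onto $\mathfrak M$. For real $c$ and infinitesimal $\eta$, we have $\exp(c+\eta)=e^c\sum_p\eta^p/p!$.

The construction of the derivations below follows the usual pattern for transseries [14].

### 1. Infinite weights and a nearby input

Hypothesis (U) is a first-order statement about the real exponential field. By fact 2, we may take $\epsilon=1/\omega$, where $\omega$ is an infinite monomial. We obtain surreal weights such that
$$|F(x)-x_1\cdots x_n|<1/\omega\quad\text{for all surreal }x\in B.\tag{B1}$$

Choose a subgroup $G_0\subset\mathfrak M$ that is a set and contains $\omega$ and the supports of all the weights. By countably many closure steps, we can arrange that it also contains the support of $\ln\mathfrak m$ for each $\mathfrak m\in G_0$. Then $K=\mathbb R((G_0))$ contains the weights and these logarithms.

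By fact 1, we can choose monomials $\delta_n,\dots,\delta_1<1$, in that order, such that for all positive integers $p$,
$$\delta_n^{-p}<\mathfrak m\ \text{ for every }\mathfrak m>1\text{ in }G_0,\qquad\quad\delta_{i+1}<\delta_i^p.$$
Call a number *huge* if its absolute value exceeds every $\delta_n^{-p}$.

Let $\mathcal A$ be the ring of real-analytic functions on $\mathbb R^n$, and let $\xi$ be a real interior point of $B$. For $g\in\mathcal A$, define $g(\xi+\delta)$ by its Taylor series at $\xi$. The monomials $\delta^\alpha$ are ordered lexicographically, so this is a Hahn series. If $g\ne0$, then $|g(\xi+\delta)|>\delta_n^p$ for some $p$.

Suppose that all elements above $1$ of a subgroup $G\subset\mathfrak M$ are huge. Then
$$\sum g_{\mathfrak m}\mathfrak m\ \longmapsto\ \sum g_{\mathfrak m}(\xi+\delta)\,\mathfrak m$$
embeds the ring $\mathcal A((G))$ in $\mathbf{No}$ and respects summable families. We identify $\mathcal A((G))$ with its image, and we evaluate the network at $x=\xi+\delta$.

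### 2. Expanding the neurons

We build groups $G_0\subset G_1\subset\dots\subset G_D$ whose elements above $1$ are huge. We do so in such a way that $\mathcal R_\ell=\mathcal A((G_\ell))$ contains all $y_{j,r}=\sigma_j^{(r)}(u_j)$ from layers $\le\ell$.

For $j$ in layer $\ell$, we have $u_j\in\mathcal R_{\ell-1}$. Split it as
$$u_j=u_j^\uparrow+u_j^0+u_j^\downarrow,$$
according to whether the monomial in $G_{\ell-1}$ is above, equal to, or below $1$. The number $u_j^\uparrow$ is purely infinite, so $\exp u_j^\uparrow$ is a monomial. Let $G_\ell$ be generated by $G_{\ell-1}$ and these monomials.

Every $\mathfrak m\in G_\ell$ then satisfies
$$\ln\mathfrak m=\ln\mathfrak m_0+\sum_{j\text{ in layers}\,\le\ell}r_ju_j^\uparrow,\qquad\mathfrak m_0\in G_0,\quad r_j\in\mathbb Z.\tag{B2}$$
This logarithm lies in $\mathcal R_{\ell-1}$, and its support there lies above $1$. If $\mathfrak m>1$, the logarithm is positive and huge, and hence so is $\mathfrak m$.

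By fact 3,
$$e^{u_j}=\exp(u_j^\uparrow)\;e^{u_j^0}\sum_p\frac{(u_j^\downarrow)^p}{p!}\tag{B3}$$
is a unit of $\mathcal R_\ell$. Therefore
$$1+e^{u_j}=\mathfrak m\,g\,(1+\eta),\tag{B4}$$
with $\mathfrak m\in G_\ell$ and $\eta$ small. The function $g$ is $1$, $e^{u_j^0}$ or $1+e^{u_j^0}$, according to whether $u_j^\uparrow$ is negative, positive or zero.

In each case $g$ is positive on all of $\mathbb R^n$, so $1/g$ and $\ln g$ belong to $\mathcal A$. Expanding in powers of $\eta$ shows that the inverse and the logarithm of (B4) belong to $\mathcal R_\ell$. Thus all the $y_{j,r}$ do, which completes the induction.

### 3. Differentiating the expansions

On $\mathcal R_0$, let $\partial_i$ differentiate the coefficients. It annihilates $K$. Extend it from $\mathcal R_{\ell-1}$ to $\mathcal R_\ell$ by
$$\partial_i\sum g_{\mathfrak m}\mathfrak m=\sum\Big(\frac{\partial g_{\mathfrak m}}{\partial x_i}+g_{\mathfrak m}\,\partial_i\ln\mathfrak m\Big)\mathfrak m.\tag{B5}$$
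By (B2), the supports of all the $\partial_i\ln\mathfrak m$ lie in one reverse well-ordered set, namely the union of the supports of the finitely many $\partial_iu_j^\uparrow$. Hence (B5) is summable and commutes with summable families. It is a $K$-linear derivation because $\mathfrak m\mapsto\partial_i\ln\mathfrak m$ is additive.

Differentiating the three factors of (B3) gives $\partial_ie^{u_j}=e^{u_j}\partial_iu_j$. Similarly, (B4) gives $\partial_i\ln(1+e^{u_j})=\varphi(u_j)\,\partial_iu_j$. The chain rule for all the $y_{j,r}$ follows.

We next show, by induction on $\ell$, that derivatives of small elements of $\mathcal R_\ell$ are small. This is clear for $\ell=0$. For $\ell\ge1$, by (B5) it suffices to show that $\mathfrak m\,\partial_iP$ is small whenever $\mathfrak m<1$ in $G_\ell$ and $P=\ln\mathfrak m$.

Let $\mathfrak n>1$ be the largest element of the support of $P$ in $\mathcal R_{\ell-1}$. Both $P\mathfrak n^{-2}$ and $\mathfrak n^{-1}$ are small elements of $\mathcal R_{\ell-1}$. By induction,
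$$\partial_iP=\mathfrak n^2\,\partial_i(P\mathfrak n^{-2})-2P\mathfrak n\,\partial_i(\mathfrak n^{-1})$$
is $\mathfrak n^2$ times a small element. Since $\mathfrak n$ is huge and $|P|>\delta_n^p\mathfrak n$ for some $p$, we also have
$$\mathfrak m=e^{-|P|}<|P|^{-3}<\mathfrak n^{-2}.$$
Thus $\mathfrak m\,\partial_iP$ is small, as required.

### 4. Verifying the conditions

Put $G=G_D$ and $\mathcal R=\mathcal R_D$. Expand each coefficient in its Taylor series *at the origin*. The coefficients are analytic on the connected set $\mathbb R^n$, so this embeds $\mathcal R$ in $\mathbb R[[x]]((G))$. Conditions (F1) and (F2) were established above.

For (F3), an element of $A_\ell(L)$ lies in $\mathcal R_\ell$, so the first entry $\mathfrak m$ of its leading pair satisfies (B2). Take
$$E=\mathfrak m_0^{-1}\exp\Big(-\sum_jr_ju_j\Big).$$
By (B3), its largest term is $\mathfrak m^{-1}\exp(-\sum_jr_ju_j^0)$, whose coefficient does not vanish at the origin. So $E$ has leading pair $(\mathfrak m^{-1},0)$. Moreover, by (A1),
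$$\partial_iE=-E\sum_jr_j\,\partial_iu_j\ \in\ E\,A_{\ell-1}(\ell-1).$$

For (F4), an element of $\mathcal R$ that is not small has absolute value greater than some $\delta_n^p$, and hence greater than $1/\omega$. By (B1), $F-x_1\cdots x_n$ is therefore small.

We have constructed a formal network with the given layer widths, so the Theorem holds in case (U). ∎

## References

[1] H. W. Lin, M. Tegmark and D. Rolnick, *Why does deep and cheap learning work so well?*, J. Stat. Phys. **168**, 1223 (2017); arXiv:1608.08225.

[2] D. Rolnick and M. Tegmark, *The power of deeper networks for expressing natural functions*, ICLR (2018); arXiv:1705.05502.

[3] N. Nisan and A. Wigderson, *Lower bounds on arithmetic circuits via partial derivatives*, Comput. Complexity **6**, 217 (1997).

[4] A. Shpilka and A. Wigderson, *Depth-3 arithmetic circuits over fields of characteristic zero*, Comput. Complexity **10**, 1 (2001).

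[5] I. Safran, D. Reichman and P. Valiant, *How many neurons does it take to approximate the maximum?*, SODA (2024); arXiv:2307.09212.

[6] I. Safran, *A depth hierarchy for computing the maximum in ReLU networks via extremal graph theory*, arXiv:2601.01417 (2026).

[7] M. Blanchard and M. A. Bennouna, *The representation power of neural networks: breaking the curse of dimensionality*, arXiv:2012.05451 (2020).

[8] N. Kayal, *An exponential lower bound for the sum of powers of bounded degree polynomials*, ECCC TR12-081 (2012).

[9] M. A. Forbes, *Deterministic divisibility testing via shifted partial derivatives*, FOCS (2015).

[10] C. Engels, B. V. R. Rao and K. Sreenivasaiah, *On Σ∧Σ∧Σ circuits: the role of middle Σ fan-in, homogeneity and bottom degree*, ECCC TR16-153 (2016).

[11] H. Gonshor, *An Introduction to the Theory of Surreal Numbers* (Cambridge University Press, 1986).

[12] L. van den Dries and P. Ehrlich, *Fields of surreal numbers and exponentiation*, Fund. Math. **167**, 173 (2001); erratum, **168**, 295 (2001).

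[13] A. Berarducci and V. Mantova, *Surreal numbers, derivations and transseries*, J. Eur. Math. Soc. **20**, 339 (2018); arXiv:1503.00315.

[14] L. van den Dries, A. Macintyre and D. Marker, *Logarithmic-exponential series*, Ann. Pure Appl. Logic **111**, 61 (2001).
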